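\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u^{\eps}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Homogenization of a semilinear heat equation with strong diffusion: selection of the limit and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $u_t-\eps^\alpha\Delta u=g(u/\eps)$ in $\R^n$ for $0\le\alpha<1$, where $g$ is periodic, Lipschitz and of arbitrary sign. The effective equation is discontinuous in the gradient and may have many solutions. We prove that the whole family of solutions converges and identify the limit, in every dimension and including the second order case $\alpha=0$. For $0<\alpha<1$ and periodic Lipschitz data, the optimal rate is $\eps^\beta$ with $\beta=\min\{\alpha/2,\,2(1-\alpha)/(4n+1)\}$. For $\alpha=0$ and periodic $C^{1,1}$ data, the optimal exponent lies between $2/(2n+11)$ and $2/(2n+2)$.
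\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the limit as $\eps\to0$ of the solutions to
\begin{equation}\label{eq}
\begin{cases}
\ue_t-\eps^\alpha\Delta\ue=g\left(\dfrac{\ue}{\eps}\right)&\text{in }\R^n\times(0,+\infty),\\
\ue(x,0)=u_0(x)&\text{in }\R^n,
\end{cases}
\end{equation}
where $g$ and $u_0$ are Lipschitz and $g$ is $1$-periodic. The equation describes a graph moving through a layered medium. Two speeds govern the limit:
\[
A=\int_0^1g(s)\,ds,\qquad
H=\begin{cases}\left(\int_0^1 g(s)^{-1}ds\right)^{-1}&\text{if $g$ has no zeros,}\\0&\text{otherwise.}\end{cases}
\]
Replacing $\ue$ by $-\ue$ and $g(s)$ by $-g(-s)$ if necessary, we assume $A\ge0$.

Cesaroni, Dirr and Novaga \cite{cdn} studied \eqref{eq} for $g>0$ and proved convergence for $\alpha\ge1$. In the strong diffusion regime $0\le\alpha<1$ they showed that every subsequential limit solves
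\begin{equation}\label{limit}
\begin{cases}u_t-\nu\Delta u=\bar c_-(|\nabla u|),\\ u(x,0)=u_0(x),\end{cases}
\qquad
\bar c_-(p)=\begin{cases}A&p>0,\\H&p=0,\end{cases}
\end{equation}
with $\nu=0$ if $0<\alpha<1$ and $\nu=1$ if $\alpha=0$. (For $\alpha=0$ they assume $u_0\in C^{1,1}$ and use an equivalent operator, see Remark \ref{equiv}.) Uniqueness fails for \eqref{limit}. They obtained convergence of the whole family when $n=1$ and $0<\alpha<1$, and for special data, such as convex or uniformly monotone ones. The general case is their first open problem.

We prove that for all $n\ge1$ and $0\le\alpha<1$, with no sign condition on $g$, the functions $\ue$ converge to the \emph{smallest supersolution} of \eqref{limit} (Theorem \ref{conv}). We then determine how fast they converge. Some condition at infinity is needed for this (Remark \ref{remrate}), and we take $u_0$ periodic. The optimality statements below hold for every nonconstant $g$ with $A>0$.

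In the case $0<\alpha<1$ the limit is explicit:
\begin{equation}\label{formula}
u(x,t)=\sup_{\gamma}\ \min\Big\{\min_\gamma u_0+At,\ u_0(\gamma(\ell))+Ht\Big\},
\end{equation}
where $\gamma:[0,\ell]\to\R^n$ ranges over the polygonal curves with $\gamma(0)=x$. The worst error over periodic $1$-Lipschitz data is exactly of order
\begin{equation}\label{beta}
\eps^\beta,\qquad \beta=\min\left\{\frac\alpha2,\ \frac{2(1-\alpha)}{4n+1}\right\}
\end{equation}
(Theorem \ref{rate}). The dimension enters because a ridge of height and width $r$ can wind through the unit cube for a length of order $r^{1-n}$.

In the case $\alpha=0$ the limit problem is of second order and we have no such formula. We prove that the worst error $E(\eps)$ over periodic data with $|\nabla u_0|,|\nabla^2u_0|\le1$ satisfies
\[
c\,\eps^{2/(2n+2)}\le E(\eps)\le C\eps^{2/(2n+11)}
\]
(Theorem \ref{ratezero}). The optimal exponent is thus asymptotic to $1/n$. We do not determine its exact value.

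All these results rest on one estimate, Theorem \ref{approx}. It compares $\ue$ with the solution of a viscous Hamilton--Jacobi equation in which the jump of $\bar c_-$ is spread over slopes of order $\eps^{(1-\alpha)/2}$. The same estimate answers two further questions of \cite{cdn}. It removes the positivity of $g$ also for $\alpha\ge1$, and it identifies the long time rescaling when $A=0$ and $\alpha<1$ (Corollary \ref{other}).

Almost planar solutions of \eqref{eq} were studied in \cite{cdn0}, and the long time rescaling for $A=0$, $\alpha\ge1$ in \cite{j,abm}. Jin \cite{jin} recently extended the case $\alpha=1$ of \cite{cdn} to a class of gradient dependent nonlinearities. For first order equations depending on $u/\eps$ we refer to \cite{im}, and to \cite{ap} for rates. We know of no earlier error estimate for general data in the strong diffusion regime.

We use several known ideas. Doubling variables with a corrector in the test function goes back to \cite{ci}. The first order form of the cell problem also appears in \cite{jin}. Up to the term $At$, formula \eqref{formula} is the $h$-maxima transform of mathematical morphology \cite{v}, with $h=(A-H)t$. The comparison argument for $\alpha=0$ uses convex combinations as in \cite{all}, and a flattening near the contact point in the spirit of \cite{gg}.

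Sections \ref{notation} and \ref{basic} fix the notation and collect standard estimates. Section \ref{seccell} solves the cell problem with bounds that are uniform in the slope. Section \ref{secconv} contains the main results, and Section \ref{secopen} lists what remains open.

\section{Notation and preliminary definitions}\label{notation}

We write $\T^n=\R^n/\Z^n$, and functions on $\R^n$ are called periodic if they are $\Z^n$-periodic. The supremum norm on $\R^n\times[0,T]$ is $\|\cdot\|_T$, and $e^{t\Delta}$ is the heat semigroup.

Sub- and supersolutions are meant in the viscosity sense \cite{cil}. They are continuous and grow at most linearly in $x$, locally uniformly in $t$. For \eqref{limit} we use semicontinuous envelopes, as in \cite{cdn}. Thus $w$ is a supersolution if $w(\cdot,0)\ge u_0$ and
\[
\varphi_t-\nu\Delta\varphi\ge\bar c_-(|\nabla\varphi|)
\]
wherever a smooth $\varphi$ touches $w$ from below at a positive time. It is a subsolution if $w(\cdot,0)\le u_0$ and $w_t-\nu\Delta w\le A$.

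Polygonal curves $\gamma:[0,\ell]\to\R^n$ are parametrized by arc length, and $\ell=0$ is allowed. We shall shorten curves with the following lemma.

\begin{lemma}\label{chain}
Let $\Gamma\subset\T^n$ be connected, $x,x'\in\Gamma$ and $0<R\le1$. Every lift of $x$ is joined to some lift of $x'$ by a polygonal curve of length at most $C_nR^{1-n}$, whose sides have length at most $R$ and whose vertices project into $\Gamma$.
\end{lemma}

\begin{proof}
By connectedness there is a chain $x=\xi_0,\dots,\xi_N=x'$ in $\Gamma$ with steps at most $R$. If $N$ is minimal, the points of even index have mutual distances larger than $R$. Hence $N\le C_nR^{-n}$, and it suffices to lift the chain.
\end{proof}

\section{Assumptions and basic estimates}\label{basic}

Throughout the paper $g$ is Lipschitz and $1$-periodic, $A\ge0$, and $u_0$ is $L$-Lipschitz. We set
\[
\kappa=A-H\ge0.
\]
Then $\kappa>0$ if and only if $A>0$ and $g$ is not constant. Problem \eqref{eq} has a unique solution. It is classical for $t>0$, and $|\ue-e^{\eps^\alpha t\Delta}u_0|\le t\|g\|_\infty$.

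Let $F:\R^n\to\R$ be bounded and Lipschitz and let $\nu\ge0$. We recall some standard facts on $v_t-\nu\Delta v=F(\nabla v)$. The comparison principle holds in $\R^n$, and in bounded open sets when the functions are ordered on the parabolic boundary. There is a unique solution $v^\nu$ with datum $u_0$. It is $L$-Lipschitz in $x$, it is classical for $t>0$ if $\nu>0$, and
\begin{equation}\label{duhamel}
s\inf F\le v^\nu(\cdot,t+s)-e^{\nu s\Delta}v^\nu(\cdot,t)\le s\sup F .
\end{equation}
Moreover $|e^{s\Delta}f-f|\le L\sqrt{2ns}$ for every $L$-Lipschitz $f$.

We need the vanishing viscosity estimate of \cite{cl} with a constant independent of $F$.

\begin{proposition}\label{visc}
We have $|v^\nu(x,t)-v^0(x,t)|\le L\sqrt{2n\nu t}$.
\end{proposition}

\begin{proof}
Let $\nu,\eta>0$ and $\bar v(y,t)=\max_x\{v^\nu(x,t)-|x-y|^2/(2\eta)\}$, so that $v^\nu\le\bar v\le v^\nu+L^2\eta/2$. Suppose that $\varphi$ touches $\bar v$ from above at $(y,t)$, and let $x$ be a maximizer. The first derivatives of $\varphi$ at $(y,t)$ equal those of $v^\nu$ at $(x,t)$, and $\Delta v^\nu(x,t)\le n/\eta$. Hence $\bar v_t\le F(\nabla\bar v)+n\nu/\eta$, and comparison gives $v^\nu-v^0\le L^2\eta/2+n\nu t/\eta$. Now optimize in $\eta$. The other inequality is symmetric.
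\end{proof}

\section{Cell problem and asymptotic speed of propagation}\label{seccell}

For $p>0$ we look for $a\in\R$ and a positive function $Q\in C^1(\T^1)$ such that
\begin{equation}\label{cell}
Q'+\frac gQ=a,\qquad \int_0^1\frac{ds}{Q(s)}=\frac1p .
\end{equation}
Given a solution $(Q_p,a_p)$, we set
\[
\bar c(p)=p\,a_p,\qquad \bar c(0)=H,\qquad \psi(s,p)=\int_0^s\frac{p}{Q_p(\tau)}\,d\tau .
\]
The inverse $\chi$ of $\psi(\cdot,p)$ solves $p^2\chi''-\bar c(p)\chi'+g(\chi)=0$ with $\chi(z+1)=\chi(z)+1$. This is the cell problem of \cite{cdn}.

\begin{theorem}\label{corrector}
For every $p>0$ problem \eqref{cell} has a unique solution, and $p\mapsto(Q_p,a_p)\in C^1(\T^1)\times\R$ is of class $C^1$. The function $\bar c$ is continuous on $[0,+\infty)$. There are constants $C_1,K$, depending only on $g$, such that
\begin{gather}
|Q_p'|\le\frac{C_1}{1+p},\qquad |\psi(s,p)-s|\le1,\qquad |\partial_p\psi|\le\frac1p,\label{estQ}\\
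H\le\bar c(p)\le A,\qquad |\bar c\,'(p)|\le\frac{C_1}{1+p},\qquad A-\bar c(p)\le\frac K{(1+p)^4}.\label{estc}
\end{gather}
If $\kappa>0$, there is also $k>0$ such that
\begin{equation}\label{lowc}
A-\bar c(p)\ge k(1+p)^{-4}\qquad\text{for all }p\ge0.
\end{equation}
\end{theorem}

\begin{proof}
We repeatedly use that a periodic function which takes a value cannot cross it strictly, in the same direction, every time it takes it.

\smallskip\noindent{\bf Step 1: a priori bounds.}
Fix $\Lambda>0$ with $\Lambda^2\ge\|g'\|_\infty$ and let $(Q,a)$ solve \eqref{cell}. Then $y=Q'$ is Lipschitz and
\[
Qy'=y(a-y)-g'\qquad\text{a.e.}
\]
Hence $y$ omits every value $m$ with $|m(a-m)|>\Lambda^2$. At least one of $\Lambda,3\Lambda$ is such a value, and so is at least one of $-\Lambda,-3\Lambda$. Since $y$ has a zero, $|Q'|\le3\Lambda$.

By the normalization $Q$ takes the value $p$, so $|Q-p|\le\|Q'\|_\infty\le3\Lambda$. The inequality $1/p\ge\int_0^1(\min Q+3\Lambda s)^{-1}ds$ bounds $\min Q$ from below in terms of $p$ and $\Lambda$. Integrating $QQ'+g=aQ$, and expanding the square, we find
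\begin{equation}\label{mean}
a\int_0^1Q=A,\qquad \int_0^1Q=p+\int_0^1\frac{(Q-p)^2}{Q}.
\end{equation}
So $0\le a\le A/p$. For $p\ge6\Lambda$ we have $Q\ge p/2$, and the equation gives $|Q'|\le(A+2\|g\|_\infty)/p$. This proves the first bound in \eqref{estQ}.

\smallskip\noindent{\bf Step 2: uniqueness and existence.}
Let $(Q_1,a_1)$ and $(Q_2,a_2)$ solve the differential equation. At each zero of $Q_1-Q_2$ its derivative equals $a_1-a_2$. If there is a zero, then $a_1=a_2$, and so $Q_1\equiv Q_2$. Distinct solutions are therefore strictly ordered. It follows that $Q_p$ is unique and increasing in $p$.

The linearization of \eqref{cell} at a solution is
\[
(q,b)\mapsto\Big(q'-\frac{gq}{Q^2}-b,\ -\int_0^1\frac q{Q^2}\Big),
\]
acting from $C^1(\T^1)\times\R$ to $C(\T^1)\times\R$. It is a compact perturbation of the isomorphism $(q,b)\mapsto(q'+q,b)$. If $(q,b)$ is in its kernel, then $q$ has a zero, and $q'=b$ at every zero. So $b=0$ and $q=0$, and the linearization is invertible.

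Now replace $g$ by $\tau g$ with $\tau\in[0,1]$. The set of $\tau$ for which \eqref{cell} is solvable contains $0$. It is open by the implicit function theorem and closed by Step 1. This gives existence, and the implicit function theorem also gives the $C^1$ dependence on $p$.

\smallskip\noindent{\bf Step 3: bounds on $\psi$.}
The function $\psi(s,p)-s$ is periodic in $s$, so we may take $s\in[0,1]$. Then $\psi\in[0,1]$, and
\[
\partial_p\psi=\int_0^s\frac1{Q_p}+p\int_0^s\partial_p\frac1{Q_p}.
\]
The first term lies in $[0,1/p]$. The second lies in $[-1/p,0]$, because $\partial_p(1/Q_p)$ is nonpositive and has integral $-1/p^2$. This completes \eqref{estQ}.

\smallskip\noindent{\bf Step 4: bounds on $\bar c$.}
By Step 1, $0\le\bar c\le A$. If $g$ has a zero, evaluating $pg/Q_p=\bar c-pQ_p'$ there gives $H=0\le\bar c\le3\Lambda p$. Otherwise $g>0$. Dividing the same identity by $g$ and integrating gives $|\bar c-H|\le3\Lambda p$. Dividing \eqref{cell} by $Q_p$ and integrating gives $\int_0^1g/Q_p^2=a_p/p$. By the Cauchy--Schwarz inequality $p^{-2}\le a_p/(pH)$, that is, $\bar c\ge H$. In both cases $\bar c$ is continuous at $0$.

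The function $P=Q_p/p$ satisfies $p^2P'+g/P=\bar c$ and $\int_0^11/P=1$. Hence $\dot P=\partial_pP$ has zeros, and at each of them
\[
\bar c\,'(p)=2Q_p'+p^2\dot P'.
\]
We have $\dot P'\ge0$ at some zero and $\dot P'\le0$ at some zero. Thus $|\bar c\,'(p)|\le2\|Q_p'\|_\infty$.

\smallskip\noindent{\bf Step 5: large slopes.}
By \eqref{mean},
\begin{equation}\label{gap}
A-\bar c(p)=\frac{A}{\int_0^1Q_p}\int_0^1\frac{(Q_p-p)^2}{Q_p}.
\end{equation}
Since $|Q_p-p|\le C_1/p$, this is $O(p^{-4})$ as $p\to+\infty$, and \eqref{estc} follows. Moreover $pQ_p'=\bar c-pg/Q_p\to A-g$ uniformly. With $G(s)=\int_0^s(A-g)$ we get
\[
\liminf_{p\to+\infty}p^4\big(A-\bar c(p)\big)\ge A\min_{m\in\R}\int_0^1(G-m)^2 .
\]
If $\kappa>0$, the right-hand side is positive. In that case no $Q_p$ is constant, so $\bar c<A$ everywhere by \eqref{gap}. This proves \eqref{lowc}.
\end{proof}

\section{Convergence of solutions}\label{secconv}

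\subsection{An intermediate equation}

For $\nu\ge0$ and $\delta>0$ let $v^{\nu,\delta}$ be the solution of
\begin{equation}\label{hj}
v_t-\nu\Delta v=\bar c\left(\frac{|\nabla v|}{\delta}\right),\qquad v(\cdot,0)=u_0 .
\end{equation}
By Theorem \ref{corrector} the results of Section \ref{basic} apply to this equation.

\begin{theorem}\label{approx}
Let $\alpha\ge0$, $\nu=\eps^\alpha$ and $\delta=\eps^{(1-\alpha)/2}$. There is $C_0$, depending only on $g$, such that for all $\theta\in(0,1/4]$ and all $(x,t)$
\begin{equation}\label{main}
|\ue(x,t)-v^{\nu,\delta}(x,t)|\le2\eps+C_0\theta t+L\,\eps^{(1+\alpha)/2}\,\frac{\log(1+1/\theta)}{\theta}.
\end{equation}
In particular, for $0\le\alpha\le1$ and small $\eps$,
\begin{equation}\label{main2}
\|\ue-v^{\nu,\delta}\|_T\le C(1+L+T)\,\eps^{(1+\alpha)/4}|\log\eps| .
\end{equation}
\end{theorem}

\begin{proof}
Let $U(x,t)=\eps^{-1}\ue(\sqrt{\eps\nu}\,x,\eps t)$, and define $W$ from $v^{\nu,\delta}$ in the same way. Then
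\[
U_t-\Delta U=g(U),\qquad W_t-\Delta W=\bar c(|\nabla W|),
\]
with a common datum of Lipschitz constant $L/\delta$. For fixed $p>0$, equation \eqref{cell} shows that $Z=\psi(U,p)$ satisfies
\begin{equation}\label{identity}
Z_t-\Delta Z=\bar c(p)+\frac{Q_p'(U)}{p}\big(|\nabla Z|^2-p^2\big).
\end{equation}
We double the variables so that $|\nabla Z|$ is close to $p$ at the contact point.

Let $p(r)$ solve $p'=\theta p(1+p)$ with $p(0)=\theta$. It blows up at $r_*=\theta^{-1}\log(1+1/\theta)$, and so does
\[
\phi(r)=\int_0^rp=\frac1\theta\log\frac{1+p(r)}{1+\theta}.
\]
Put $C_0=9C_1$ and fix $T,\eta>0$ and a sign. For $|x-y|<r_*$ and $0\le t\le T$ let
\[
\Phi=\pm\big[\psi\big(U(x,t),p(|x-y|)\big)-W(y,t)\big]-\phi(|x-y|)-C_0\theta t-\eta(|y|^2+2nt).
\]
The bracket is bounded. So $\Phi$ has a maximum point $(x,y,t)$, at which $\eta|y|^2$ is bounded independently of $\eta$. We take $\eta$ so small that $2\eta|y|\le\theta$.

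Suppose that $t>0$. Freeze $p=p(|x-y|)$ and let $Z=\psi(U,p)$. Below, $Z$ is evaluated at $(x,t)$ and $W$ at $(y,t)$. Translating $x$ and $y$ together, and decreasing $t$, we obtain
\begin{equation}\label{contact}
|\nabla Z-\nabla W|\le\theta,\qquad
\pm\big[(Z_t-\Delta Z)-(W_t-\Delta W)\big]\ge C_0\theta .
\end{equation}
We claim that
\begin{equation}\label{slope}
\big||\nabla Z|-p\big|\le\theta(1+p).
\end{equation}
By \eqref{estQ}, $|p'\partial_p\psi|\le\theta(1+p)$. If $x\ne y$, then $\nabla_x\Phi=0$ gives $|\nabla Z|=|p\mp p'\partial_p\psi|$, and the claim follows. If $x=y$, the one-sided derivatives in $x$ give $|\nabla Z|\le p+\theta(1+p)$, and the lower bound is trivial because $p=\theta$.

Since $p\ge\theta$, \eqref{slope} implies $|\nabla Z|+p\le4p$. So the last term of \eqref{identity} is at most $4C_1\theta$ in absolute value. Also
\[
\big||\nabla W|-p\big|\le2\theta(1+p)\le\tfrac12(1+p),
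\]
so that $|\bar c(|\nabla W|)-\bar c(p)|\le4C_1\theta$ by \eqref{estc}. These two bounds contradict \eqref{contact}.

Hence $t=0$ and $\Phi\le1+Lr_*/\delta$ everywhere. Taking $x=y$ and letting $\eta\to0$ gives $|U-W|\le2+C_0\theta t+Lr_*/\delta$. In the original variables this is \eqref{main}. For \eqref{main2} choose $\theta=\eps^{(1+\alpha)/4}$.
\end{proof}

\begin{corollary}\label{other}
The following limits hold uniformly on $\R^n\times[0,T]$.
\begin{itemize}
\item[i)] If $\alpha=1$, then $\ue\to v^{0,1}$. If $\alpha>1$, then $\ue\to u_0+Ht$.
\item[ii)] If $A=0$ and $0\le\alpha<1$, the solution $\ue(x,t/\eps^\alpha)$ of $u_t-\Delta u=\eps^{-\alpha}g(u/\eps)$ converges to $e^{t\Delta}u_0$, with error $O(\eps^{(1-\alpha)/4}|\log\eps|)$.
\end{itemize}
\end{corollary}

\begin{proof}
For i) combine \eqref{main} with Proposition \ref{visc}. If $\alpha>1$, then $\delta\to+\infty$, and $|v^{0,\delta}-u_0-Ht|\le C_1Lt/\delta$ by comparison. In ii) we have $\bar c\equiv0$, and we take $\theta=\eps^\alpha\sqrt\delta$ in \eqref{main}.
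\end{proof}

\subsection{Selection of the limit}

\begin{theorem}\label{conv}
For every $\nu\ge0$ problem \eqref{limit} has a smallest supersolution $v^{\nu,0}$, and this function is a solution. We have $v^{\nu,\delta}\le v^{\nu,0}$, and $v^{\nu,\delta}\to v^{\nu,0}$ locally uniformly as $\delta\to0$.

For $0\le\alpha<1$, the solutions of \eqref{eq} converge locally uniformly in $\R^n\times[0,+\infty)$ to
\[
u=v^{1,0}\quad\text{if }\alpha=0,\qquad\qquad u=v^{0,0}\quad\text{if }0<\alpha<1 .
\]
\end{theorem}

\begin{proof}
Fix $\nu$. The functions $v^{\nu,\delta}$ are equicontinuous, by the Lipschitz bound and \eqref{duhamel}. Let $v$ be a limit along some sequence $\delta\to0$. It is a subsolution of \eqref{limit} because $\bar c\le A$.

Let $v-\varphi$ have a strict local minimum at $(x_0,t_0)$, with $t_0>0$. Then $\varphi_t-\nu\Delta\varphi\ge\bar c(|\nabla\varphi|/\delta)$ at points converging to $(x_0,t_0)$. The right-hand side is at least $H$, and it tends to $A$ if $\nabla\varphi(x_0,t_0)\neq0$. So $v$ is a supersolution.

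Since $\bar c(p/\delta)\le\bar c_-(p)$ for all $p\ge0$, every supersolution $w$ of \eqref{limit} is a supersolution of \eqref{hj}. Thus $v^{\nu,\delta}\le w$, and so $v\le w$. This identifies $v$ independently of the sequence. The convergence of $\ue$ follows from \eqref{main2} and, if $\alpha>0$, from Proposition \ref{visc}.
\end{proof}

Letting $\delta\to0$ in Proposition \ref{visc}, we also see that
\begin{equation}\label{visc2}
|v^{\nu,\delta}-v^{0,\delta}|\le L\sqrt{2n\nu t}\qquad\text{for all }\delta\ge0 .
\end{equation}
Likewise, $u_0\mapsto v^{\nu,\delta}$ is nonexpansive in the supremum norm for all $\delta\ge0$.

\begin{remark}\label{equiv}
For $\alpha=0$, the operator of \cite{cdn} at zero gradient and Hessian $X$ is $\min\{\tr X+A,H\}$, whereas ours is $\tr X+H$. The subsolutions are clearly the same. So are the supersolutions, by the argument of \cite{bg}.

Indeed, both definitions require $\varphi_t-\Delta\varphi\ge A$ if $\nabla\varphi\ne0$, and $\varphi_t\ge H$ if $\nabla\varphi=0$ and $\nabla^2\varphi=0$. Let $w$ have these two properties, and let $w-\varphi$ have a strict local minimum. Take nearby minimum points $(x_j,y_j,t_j)$ of $w(x,t)-\varphi(y,t)+j|x-y|^4$. If $x_j\ne y_j$, then $\nabla\varphi(y_j,t_j)\ne0$, and testing with a translate of $\varphi$ gives $\varphi_t-\Delta\varphi\ge A$ at $(y_j,t_j)$. If $x_j=y_j$, then $\nabla\varphi=0$ and $\Delta\varphi\le0$ there, and testing with $\varphi(y_j,t)-j|x-y_j|^4$ gives $\varphi_t\ge H$. As $j\to\infty$, either alternative yields the inequalities of both definitions.
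\end{remark}

\subsection{Case $0<\alpha<1$}

The next lemma gives both the formula for the limit and the upper bound on the error.

\begin{lemma}\label{path}
Let $\sigma\ge0$ and $w(\cdot,0)\ge u_0$. Suppose that, in the viscosity sense, $w_t\ge-\kappa$ everywhere and $w_t\ge0$ where $|\nabla w|>\sigma$. Then for every polygonal curve $\gamma:[0,\ell]\to\R^n$ and every $T>0$,
\[
w(\gamma(0),T)\ge m-\sigma\ell,\qquad m=\min\Big\{\min_\gamma u_0,\ u_0(\gamma(\ell))-\kappa T\Big\}.
\]
\end{lemma}

\begin{proof}
By comparison, $w\ge u_0-\kappa t$. For $\eta>0$ the function
\[
w(y,t)+\frac{|y-\gamma(\lambda)|^2}{2\eta}-(\sigma+\eta)\lambda+\frac\eta{T-t}
\]
has a minimum point $(y,t,\lambda)$ in $\R^n\times[0,T)\times[0,\ell]$. If $\lambda<\ell$, the right derivative in $\lambda$ gives $|y-\gamma(\lambda)|/\eta\ge\sigma+\eta$. If also $t>0$, then $w$ is touched from below by a function with gradient of norm larger than $\sigma$ and negative time derivative. This is excluded.

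So $t=0$ or $\lambda=\ell$, and the minimum is at least $m-L^2\eta/2-(\sigma+\eta)\ell$. Evaluate the function at $(\gamma(0),t,0)$, let $\eta\to0$, and then let $t\to T$.
\end{proof}

\begin{proposition}
The function $v^{0,0}$ is given by \eqref{formula}.
\end{proposition}

\begin{proof}
Write the right-hand side of \eqref{formula} as $z+At$. By Lemma \ref{path} with $\sigma=0$, it lies below every supersolution. We check that it is a supersolution.

We have $z(\cdot,0)=u_0$ and $z(x,t)-\kappa s\le z(x,t+s)\le z(x,t)$ for $s\ge0$. Adding a segment at the start of a curve gives
\[
z(x',t)\ge\min\{u_0(x)-L|x-x'|,\ z(x,t)\}.
\]
So $z$ is $L$-Lipschitz in $x$, and it is locally constant in $x$ on the open set $\{z<u_0\}$. Let $\varphi$ touch $z$ from below at $(x,t)$. Then $\varphi_t\ge-\kappa$. If $\nabla\varphi\ne0$, then $z(x,t)=u_0(x)=\max z(x,\cdot)$, and so $\varphi_t=0$.
\end{proof}

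We now construct the data that show optimality. Let $0<r\le1/32$. Let $\gamma$ be a self-avoiding path along the edges of $r\Z^n$ which first visits, row by row, all lattice points of $[\frac14,\frac38]\times[0,\frac18]^{n-1}$. It ends this tour at the point closest to the origin, and then follows the first axis to the origin. Put $x_0=\gamma(0)$ and
\[
f_r(x)=\max\Big\{0,\ \frac r8-\dist(x,\gamma),\ \frac18-|x|\Big\},\qquad x\in\big[-\tfrac12,\tfrac12\big]^n .
\]
The periodic extension of $f_r$ is $1$-Lipschitz. Its graph is a long thin ridge leading to a peak.

\begin{lemma}\label{maze}
Let $\kappa>0$, $L>0$ and $u_0=Lf_r$. There is $c_0=c_0(n,g)>0$ such that, for $\delta>0$ and $0\le t\le L/(16\kappa)$,
\[
v^{0,0}(x_0,t)-v^{0,\delta}(x_0,t)\ge\min\left\{\frac{Lr}8,\ c_0\,t\Big(1+\frac{Lr^n}\delta\Big)^{-4}\right\}.
\]
\end{lemma}

\begin{proof}
Using $\gamma$ in \eqref{formula} gives $v^{0,0}(x_0,t)\ge At+Lr/8$.

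Let $d$ be the geodesic distance from $x_0$ inside the tube $\{\dist(\cdot,\gamma)<r/4\}$. It is locally $1$-Lipschitz. Two points of $\gamma$ at distance less than $r$ lie on the same edge or on consecutive edges, so their parameters differ by at most $2r$. Cutting a curve in the tube into pieces of length at most $r/4$, we deduce that
\[
\lambda\le8d(x)+2r\qquad\text{whenever }|x-\gamma(\lambda)|<r/4 .
\]
The tour visits at least $(16r)^{-n}$ points. If $|x|=1/8$, such a $\lambda$ therefore satisfies $\lambda\ge16^{-n}r^{1-n}-r+\frac18-\frac r4$. Hence $d(x)\ge c_1r^{1-n}$ there, with $c_1=16^{-n}/8$.

Let $\Omega=\{\dist(x,\gamma)<r/8,\ |x|>1/8\}$ and
\[
\sigma=\frac{Lr^n}{8c_1},\qquad\theta=k\Big(1+\frac\sigma\delta\Big)^{-4},\qquad b(x,s)=\frac{Lr}8+\sigma d(x)+(A-\theta)s .
\]
By \eqref{lowc}, $b$ is a supersolution in $\Omega$ of the equation in \eqref{hj} with $\nu=0$. We have $u_0\le Lr/8$ on $\overline\Omega$. At each point of $\partial\Omega$, either $u_0=0$ or $\sigma d\ge Lr/8$. So, as long as $\theta s\le Lr/8$, we have $b\ge u_0+As\ge v^{0,\delta}$ on the parabolic boundary. By comparison,
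\[
v^{0,\delta}(x_0,s)-As\le\frac{Lr}8-\theta s\qquad\text{for }\theta s\le\frac{Lr}8 .
\]
The left-hand side is nonincreasing in $s$ by \eqref{duhamel}, and the lemma follows.
\end{proof}

\begin{theorem}\label{rate}
Let $0<\alpha<1$ and $T>0$, and let $u$ and $\beta$ be given by \eqref{formula} and \eqref{beta}.
\begin{itemize}
\item[i)] If $u_0$ is periodic, then $\|\ue-u\|_T\le C\eps^\beta$ for small $\eps$, with $C=C(n,g,\alpha,L,T)$.
\item[ii)] If $\kappa>0$, there is $c=c(n,g,T)>0$ such that for every small $\eps$ some periodic $1$-Lipschitz datum gives $\|\ue-u\|_T\ge c\,\eps^\beta$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\nu=\eps^\alpha$, $\delta=\eps^{(1-\alpha)/2}$ and $r=\delta^{4/(4n+1)}$, so that $\eps^\beta=\max\{\sqrt\nu,r\}$. Since $(1+\alpha)/4>\alpha/2$, \eqref{main2} and \eqref{visc2} give
\begin{equation}\label{red}
\|\ue-v^{\nu,\delta}\|_T=o(\sqrt\nu),\qquad\|\ue-v^{0,\delta}\|_T\le C\sqrt\nu ,
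\end{equation}
uniformly over $L$-Lipschitz data.

\smallskip{\em Proof of} i).
By \eqref{estc}, Lemma \ref{path} applies to $w=v^{0,\delta}-At+K(\delta/\sigma)^4t$ for every $\sigma>0$. Given a curve in \eqref{formula}, apply Lemma \ref{chain} with $R=r$ to its projection. The new curve has the same starting point, the same final value of $u_0$, and length at most $C_nr^{1-n}$. The minimum of $u_0$ along it is lower by at most $Lr$. Hence
\[
0\le u-v^{0,\delta}\le Lr+C_n\sigma r^{1-n}+K(\delta/\sigma)^4t .
\]
For $\sigma=r^n$ the right-hand side equals $(L+C_n+Kt)r$. Together with \eqref{red} this proves i).

\smallskip{\em Proof of} ii).
Let $t_0=\min\{T,1/(16\kappa)\}$. Suppose first that $\beta<\alpha/2$, and take $u_0=f_r$. Since $r^n/\delta=r^{-1/4}$, Lemma \ref{maze} gives $(u-v^{0,\delta})(x_0,t_0)\ge cr$. We conclude by \eqref{red}, because $\sqrt\nu=o(r)$.

If $\beta=\alpha/2$, take a periodic $1$-Lipschitz function of $x_1$ equal to $\min\{x_1,x_1/2\}$ for $|x_1|\le1/8$. By \eqref{formula}, $u(0,t_0)=At_0$. By \eqref{duhamel} and the concave corner of $u_0$,
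\[
v^{\nu,\delta}(0,t_0)\le At_0+(e^{\nu t_0\Delta}u_0)(0)\le At_0-c\sqrt\nu
\]
for small $\nu$. The first estimate in \eqref{red} completes the proof.
\end{proof}

\begin{remark}\label{remrate}
Let $\kappa>0$. The exponent $\beta$ cannot be improved even for a single datum. For $\beta=\alpha/2$ the datum above does not depend on $\eps$. For $\beta<\alpha/2$, place copies of $\rho_jf_{r_j}(\cdot/\rho_j)$ in disjoint cubes of side $\rho_j=4^{-j}$, with $r_j=2^{-j^2}$ and $j\ge3$. The proof of Lemma \ref{maze} uses $u_0$ only in one cube, and \eqref{hj} with $\nu=0$ is invariant under $v\mapsto\rho v(x/\rho,t/\rho)$. So when $\eps_j^\beta=r_j$ and $j$ is large, the error is at least $c\rho_jr_j=\eps_j^{\beta+o(1)}$.

Without a condition at infinity there is no rate. Let $n=1$, let $u_0$ be bounded and increasing, and let $\kappa t\ge\sup u_0-u_0(0)$. Then $u(0,t)=\sup u_0+Ht$. Finite speed of propagation gives $v^{0,\delta}(0,t)\le u_0(C_1t/\delta)+Ht$, which can approach $u(0,t)$ arbitrarily slowly.
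\end{remark}

\subsection{Case $\alpha=0$}

Diffusion now changes the superlevel sets of the solution, so curves can no longer be chosen from the initial datum. We choose them instead at the contact point of a comparison argument. Let
\[
\omega(R)=\sup\big\{\mu u_0(x_1)+(1-\mu)u_0(x_2)-u_0(\mu x_1+(1-\mu)x_2)\big\},
\]
where the supremum is over $\mu\in[0,1]$ and $|x_1-x_2|\le R$. Then $\omega(R)\le LR$, and $\omega(R)\le\|\nabla^2u_0\|_\infty R^2$ if $u_0\in C^{1,1}$.

\begin{proposition}\label{comp}
There is $c_n>0$ with the following property. Let $0<r\le R\le\sqrt r\le1$ and $\sigma=c_nr^3R^{n-1}$. Let $v,w$ be continuous on $\T^n\times[0,T]$, of class $C^{2,1}$ for $t>0$, and equal to $u_0$ at $t=0$. Assume that
\begin{align}
v_t-\Delta v&\le0,& v_t-\Delta v&\le-\kappa\quad\text{where }\nabla v=0,\label{V}\\
w_t-\Delta w&\ge-\kappa,& w_t-\Delta w&\ge0\quad\text{where }|\nabla w|>\sigma.\label{W}
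\end{align}
Then $v-w\le\omega(R)+C(n)(L+\kappa+T)\,r$.
\end{proposition}

\begin{proof}
For $\mu_1,\mu_2\ge0$ with $\mu_1+\mu_2=1$ and $x_1,x_2\in\R^n$, write $x=\mu_1x_1+\mu_2x_2$. Consider
\begin{align*}
\Phi={}&\sum_{i=1}^2\mu_i\big[v(x_i,t_i)-\kappa(s-t_i)_+-rt_i\big]\\
&-w(y,s)-rs-\frac\sigma{2r}|x-y|^2-\sigma\mu_1\mu_2
\end{align*}
under the constraints
\[
|x_1-x_2|\le R,\qquad|x-y|\le2r,\qquad|t_i-s|\le r^2,\qquad t_i,s\in[0,T].
\]
By periodicity $\Phi$ attains its maximum. Taking all points equal and all times equal gives $v-w\le\max\Phi+2rT$.

We have $v\le e^{t\Delta}u_0$ and $w\ge e^{t\Delta}u_0-\kappa t$. Therefore $\Phi\le\omega(R)+C(n)(L+\kappa)r$ whenever $s\le r^2$. It remains to exclude a maximum point with $s>r^2$. At such a point all the times are positive.

\smallskip\noindent{\bf Step 1: reduction to one point and one time.}
Translate $x_1,x_2,y$ together, and decrease $t_1,t_2,s$ together. This gives
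\[
(w_t-\Delta w)(y,s)\le\sum_i\mu_i(v_t-\Delta v)(x_i,t_i)-2r<0 .
\]
By \eqref{W}, $|\nabla w(y,s)|\le\sigma$. Moving $y$ towards $x$ gives $\sigma|x-y|/r\le|\nabla w(y,s)|$. So $|x-y|\le r$, and the constraint on $x-y$ is not active.

As a function of $\mu_1$, with $\mu_2=1-\mu_1$, $\Phi$ has second derivative $2\sigma-\sigma|x_1-x_2|^2/r\ge\sigma>0$. Hence one weight vanishes, say $\mu_2$. We may then set $(x_2,t_2)=(x_1,t_1)=(x,t)$ and vary these two points together.

Varying $x$ and $y$ separately gives $\Delta v(x,t)\le n\sigma/r$ and $\Delta w(y,s)\ge-n\sigma/r$. If $nc_n<1$, then \eqref{V} and \eqref{W} imply
\[
v_t(x,t)<r,\qquad w_t(y,s)>-\kappa-r .
\]
If $t>s$, decreasing $t$ would therefore increase $\Phi$. If $t<s$, decreasing $s$ would increase $\Phi$. So $t=s$.

Denote the resulting point by $(\hat x,\hat y,\hat t)$. Put $a=v(\hat x,\hat t)$, $b=w(\hat y,\hat t)$ and $I=[\hat t-r^2,\hat t]$. We have shown that
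\begin{equation}\label{maxphi}
|\hat x-\hat y|\le r,\qquad\max\Phi\le a-b-2r\hat t .
\end{equation}

\smallskip\noindent{\bf Step 2: a curve along which $v$ is large.}
Let $D$ be the connected component containing $(\hat x,\hat t)$ of the relatively open set
\[
\{(x,t)\in\T^n\times I:\ v(x,t)>a+\kappa(\hat t-t)-\sigma\}.
\]
The function $v-a-(\kappa-\sigma/2)(\hat t-t)$ vanishes at $(\hat x,\hat t)$ and is negative on $\overline D\setminus D$. So its maximum over $\overline D$ is attained in $D$. If this happened at a time larger than $\hat t-r^2$, we would have $\nabla v=0$ and $v_t-\Delta v\ge-\kappa+\sigma/2$ there, against \eqref{V}. Hence $D$ reaches the time $\hat t-r^2$.

Apply Lemma \ref{chain} to the projection of $D$ on $\T^n$. We get a polygonal curve $\gamma:[0,\ell]\to\R^n$ with $\gamma(0)=\hat x$, with $\ell\le C_nR^{1-n}$, and with sides of length at most $R$. Each vertex $\xi_j$ has a time $\tau_j\in I$ such that
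\[
v(\xi_j,\tau_j)\ge a+\kappa(\hat t-\tau_j)-\sigma,
\]
and for the last vertex we can take $\tau_j=\hat t-r^2$.

\smallskip\noindent{\bf Step 3: a lower bound for $w$ near the curve.}
Let $s\in I$ and $|y-\gamma(\lambda)|\le2r$. Write $\gamma(\lambda)$ as a convex combination of consecutive vertices, and let $\bar\tau$ be the same combination of their times. These vertices and times, together with $(y,s)$, are admissible for $\Phi$. Since $(s-\tau_j)_+\le\hat t-\tau_j$, the value of $\Phi$ there is at least $a-r\bar\tau-w(y,s)-rs-4\sigma$. By \eqref{maxphi},
\begin{equation}\label{tube}
w(y,s)\ge b+r(\hat t-s)-4\sigma+\begin{cases}0&\text{if }\lambda<\ell,\\ r^3&\text{if }\lambda=\ell.\end{cases}
\end{equation}

\smallskip\noindent{\bf Step 4: sliding a barrier along the curve.}
Let
\[
B(z,s)=r\left(\frac{\hat t-s}2+\frac{4r^2-|z|^2}{8n}\right),
\]
so that $B_s-\Delta B=-r/4$. Minimize
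\[
\Psi(y,s,\lambda)=w(y,s)-B(y-\gamma(\lambda),s)-2\sigma\lambda
\]
over $\lambda\in[0,\ell]$, $s\in I$ and $|y-\gamma(\lambda)|\le2r$.

Suppose that a minimum point has $\lambda<\ell$, $s>\hat t-r^2$ and $|y-\gamma(\lambda)|<2r$. Then $\nabla w=\nabla B$ and $w_t-\Delta w\le-r/4$ there. The right derivative in $\lambda$ gives $\nabla B\cdot\dot\gamma\ge2\sigma$, so $|\nabla w|>\sigma$. This contradicts \eqref{W}.

If $s=\hat t-r^2$ or $|z|=2r$, then $B(z,s)\le r(\hat t-s)$. In all cases $B(z,s)\le r(\hat t-s)+r^3$. So \eqref{tube} yields $\min\Psi\ge b-4\sigma-2\sigma\ell$. On the other hand, $\Psi(\hat y,\hat t,0)\le b-3r^3/(8n)$ by \eqref{maxphi}. Therefore
\[
\frac{3r^3}{8n}\le(4+2C_n)\,\sigma R^{1-n}=(4+2C_n)\,c_nr^3,
\]
which is false if $c_n$ is small enough.
\end{proof}

\begin{theorem}\label{ratezero}
Let $\alpha=0$, $T>0$ and $u=v^{1,0}$.
\begin{itemize}
\item[i)] If $u_0$ is periodic, then $\|\ue-u\|_T\le C\eps^{2/(4n+9)}$ for small $\eps$, with $C=C(n,g,L,T)$. If moreover $u_0\in C^{1,1}$, then
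\[
\|\ue-u\|_T\le C\eps^{2/(2n+11)},
\]
where $C$ also depends on $\|\nabla^2u_0\|_\infty$.
\item[ii)] If $\kappa>0$, there is $c=c(n,g)>0$ such that for every small $\eps$ some smooth periodic datum with $|\nabla u_0|,|\nabla^2u_0|\le1$ gives $\|\ue-u\|_T\ge c\,\eps^{1/(n+1)}$.
\end{itemize}
\end{theorem}

\begin{proof}
Here $\nu=1$ and $\delta=\sqrt\eps$.

\smallskip{\em Proof of} i).
By \eqref{estc}, for every $\delta'>0$ Proposition \ref{comp} applies to
\[
v=v^{1,\delta'}-At,\qquad w=v^{1,\delta}-At+K(\delta/\sigma)^4t .
\]
Letting $\delta'\to0$ we get
\[
0\le u-v^{1,\delta}\le\omega(R)+Cr+C\eps^2r^{-12}R^{4-4n}.
\]
For Lipschitz data take $R=r=\eps^{2/(4n+9)}$. For $C^{1,1}$ data take $R^2=r=\eps^{2/(2n+11)}$. In both cases the right-hand side is at most $Cr$, and the error in \eqref{main2} is $o(r)$.

\smallskip{\em Proof of} ii).
Define $r$ by $r^{n+1}=\delta$, so that $r^2=\eps^{1/(n+1)}$. Let $L=\rho r$ and $t=\rho r^2$, with $\rho\in(0,1)$ to be chosen. For small $\eps$ we have $t\le\min\{T,L/(16\kappa)\}$, and $Lr^n/\delta=\rho$. For the datum $Lf_r$, Lemma \ref{maze} gives
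\[
(v^{0,0}-v^{0,\delta})(x_0,t)\ge c_2\rho r^2,\qquad c_2=c_2(n,g)>0 .
\]
Let $u_0$ be the mollification of $Lf_r$ at scale $\sqrt t$. Then $|\nabla u_0|\le L$, $|\nabla^2u_0|\le C(n)\sqrt\rho$, and $|u_0-Lf_r|\le L\sqrt t=\rho^{3/2}r^2$. By \eqref{visc2} and nonexpansiveness, the solutions with datum $u_0$ satisfy
\[
(v^{1,0}-v^{1,\delta})(x_0,t)\ge\big(c_2\rho-C(n)\rho^{3/2}\big)r^2 .
\]
Fix $\rho$ so small that this is at least $c_2\rho r^2/2$ and $|\nabla^2u_0|\le1$. Finally, \eqref{main} with $\theta=\sqrt r$ gives
\[
|\ue-v^{1,\delta}|(x_0,t)\le C\big(r^{2n+2}+r^{5/2}+r^{n+3/2}|\log r|\big)=o(r^2).\qedhere
\]
\end{proof}

\section{Open problems}\label{secopen}

\begin{enumerate}
\item The exact exponent for $\alpha=0$ remains open. Proposition \ref{comp} allows the curve of Step 2 to change completely in each time interval of length $r^2$. Closing the gap in Theorem \ref{ratezero} seems to require information on how the flat parts of $v^{1,0}$ move.
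\item For potentials $g(x/\eps,u/\eps)$, also proposed in \cite{cdn}, the cell problem is a partial differential equation. We do not know whether an analogue of Theorem \ref{approx} holds in that setting.
\end{enumerate}

\end{document}
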